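\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\TT{{\mathbb T}}
\def\dd{\,{\mathrm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Counting points on an intersection of diagonal forms]
{A short proof of the asymptotic formula for an intersection of diagonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boyer and Robert that counts the integer zeros of $n$ diagonal forms of degrees $k_1<\dots<k_n$ in more than $k_n(k_n+1)$ variables. The Vinogradov Mean Value Theorem is the only estimate quoted. The proof needs no bound for complete sums or oscillating integrals, no Poisson formula and no large sieve. The same lemmas yield their additional result for the degrees $(1,3,5)$, with a smaller error term.
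\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $\mathbf{k}=(k_1,\dots,k_n)$ be a vector of integers with $1\le k_1<\dots<k_n$. We write $k=k_n$ and $\sigma=k_1+\dots+k_n$. Consider a system $\bF=(F_1,\dots,F_n)$ of forms
\begin{equation}\label{defF}
F_i(\bt)=\sum_{j=1}^su_{i,j}t_j^{k_i}\qquad(1\le i\le n)
\end{equation}
whose coefficients $u_{i,j}$ are nonzero integers, and let $N_{\bF}(X)$ be the number of zeros of $\bF$ in $\ZZ^s\cap[-X,X]^s$. Let $A_n(q)$ be the set of $\ba\in\{1,\dots,q\}^n$ with $\gcd(a_1,\dots,a_n,q)=1$. With $e(z)=\exp(2\pi iz)$, put
\[
v(\bbe)=\int_{[-1,1]^s}e\big(\bbe\cdot\bF(\bt)\big)\dd\bt,\qquad
S(q,\ba)=\sum_{\mathbf{r}\in\{1,\dots,q\}^s}e\Big(\frac{\ba\cdot\bF(\mathbf{r})}{q}\Big).
\]
For large $s$, the Circle Method predicts that $N_{\bF}(X)/X^{s-\sigma}$ tends to the product of the singular integral and the singular series
\[
\mathfrak{I}(\bF)=\int_{\RR^n}v(\bbe)\dd\bbe,\qquad
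\mathfrak{S}(\bF)=\sum_{q\ge1}\sum_{\ba\in A_n(q)}q^{-s}S(q,\ba).
\]

The central tool for this problem is the Vinogradov Mean Value Theorem. It states that for every integer $d\ge1$ and every $\ep>0$,
\begin{equation}\label{vmvt}
J_d(X):=\int_{[0,1]^d}\Big|\sum_{|x|\le X}e(\gamma_1x+\dots+\gamma_dx^d)\Big|^{d(d+1)}\dd\bga\ll_{d,\ep}X^{\frac{d(d+1)}2+\ep}\qquad(X\ge1).
\end{equation}
This is classical for $d\le2$. It is due to Wooley \cite{Wcubic} for $d=3$, and to Bourgain, Demeter and Guth \cite{BDG} for $d\ge4$ (see also \cite{Wnested}). The passage from such bounds to an asymptotic for $N_{\bF}(X)$ is described in \S9 of \cite{Wec} for the degrees $k_i=i$. For arbitrary degrees, Boyer and Robert \cite[Theorem 1]{BR} proved the following statement, with $1/(nk^2)$ in place of $1/(2k^2)$.

\begin{thm}\label{main}
Let $\bF$ be as in \eqref{defF}, with $n\ge2$ and $s\ge k(k+1)+1$. Then $\mathfrak{I}(\bF)$ and $\mathfrak{S}(\bF)$ converge absolutely, and for every $\ep>0$,
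\[
N_{\bF}(X)=\mathfrak{I}(\bF)\mathfrak{S}(\bF)X^{s-\sigma}+O\big(X^{s-\sigma-\frac1{2k^2}+\ep}\big)\qquad(X\ge1).
\]
The product $\mathfrak{I}(\bF)\mathfrak{S}(\bF)$ is positive when $\bF$ has a nonsingular zero over $\RR$ and over every $\QQ_p$.
\end{thm}

Since $n\ge2$, this contains their theorem. Our purpose is to deduce it from \eqref{vmvt} as directly as possible.

\medskip
Let us compare this with what was needed before. Besides \eqref{vmvt}, the proof in \cite{BR} quotes Hua's bound for complete sums, a bound for oscillating integrals and Vinogradov's form of Weyl's inequality (Theorems 7.1, 7.3 and 5.2 of \cite{V}). It derives a refined asymptotic for Weyl sums from a truncated Poisson formula, and it merges rational approximations found one coordinate at a time. The minor arcs could instead be handled by quoting an inverse theorem for Weyl sums, such as that of Baker \cite{B16} or its recent sharpening by Hu \cite{Hu}. This only moves the work elsewhere: Hu's proof requires a maximal inequality, a sampling inequality and Baker's lemma on the reduction of denominators \cite[Lemma 4.6]{B86}.

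We use none of these results. Three observations replace them.

First, a large Weyl sum stays large on a box around each short translate of its phase, so \eqref{vmvt} forces many of these boxes to overlap. The overlaps produce integer vectors that all lie on one line, and the primitive vector of that line gives a common denominator for all the coefficients (Proposition \ref{weyl}).

Secondly, the single variable in excess of $k(k+1)$ can be used on the major arcs just as on the minor arcs. The crudest approximation to a Weyl sum is then sufficient for denominators up to $\frac12X^{1/2}$.

Thirdly, these estimates are uniform in the size $Q$ of the major arcs, while the singular integral and series do not depend on $X$. Taking $X$ to be a power of $Q$ proves the convergence of both at once, and bounds the tail (Proposition \ref{transfer}).

\medskip
Several of these ideas have a history. Translating the phase to pass from a mean value to a pointwise bound, and the ensuing triangular elimination, are Vinogradov's (see Chapter 5 of \cite{V}). The closest argument to ours is that of Hu \cite{Hu}, whose inverse theorem is stronger than Proposition \ref{weyl}, and who remarks in his \S4 that plain continuity would lead to the exponent $1/(k^2-1)$. He extracts one collision and then applies Baker's lemma. We keep all the collisions, so that the elementary Lemma \ref{line} suffices. That lemma is a simultaneous variant of a familiar recurrence principle (compare \cite[Lemma 3.2]{GT}). Changing scale in order to control the singular series and integral goes back to Birch \cite{Bi}; see also Rydin Myerson \cite{RM}, and the minimalist Circle Method of Biggs and Brandes \cite{BB}. The proof of positivity is the classical one through local densities.

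\medskip
Boyer and Robert also save one variable when $\mathbf{k}=(1,3,5)$. Their result \cite[Theorem 2]{BR} is the following, with $\frac18$ in place of $\frac17$.

\begin{thm}\label{odd}
Let $\bF$ be as in \eqref{defF}, with $\mathbf{k}=(1,3,5)$ and $s=30$. Then the conclusions of Theorem \ref{main} hold, and the error term is $O(X^{21-\frac17+\ep})$.
\end{thm}

Like them, we rely on Wooley's shifting technique for a missing degree \cite{Wwaring}. Lemma \ref{line} lets us apply it to both missing degrees together, so van der Corput's method is not required.

\medskip
Section 3 contains the bound for Weyl sums, Section 4 the estimates on the arcs, and Section 5 the study of $\mathfrak{I}(\bF)$ and $\mathfrak{S}(\bF)$. Theorem \ref{main} follows in Section 6. Section 7 serves only for Theorem \ref{odd}.

\section{Notation}

We write $\TT=\RR/\ZZ$, $\|z\|$ for the distance from $z$ to $\ZZ$, and $|\bbe|=\max_i|\beta_i|$. Implied constants may depend on $\bF$ and on $\ep>0$, which is arbitrary and may change from line to line. We always have $X\ge1$, so $[-X,X]$ contains at most $3X$ integers. For $\bga\in\TT^k$, put
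\[
P_{\bga}(x)=\gamma_1x+\dots+\gamma_kx^k,\qquad g(\bga)=g(\bga;X)=\sum_{|x|\le X}e\big(P_{\bga}(x)\big),
\]
and define the height of $\bga$ as the following minimum over integers $q$:
\[
H(\bga)=\min_{q\ge1}\,\max\big(q,\ X\|q\gamma_1\|,\dots,X^k\|q\gamma_k\|\big).
\]
For $y\in\ZZ$, let $\tau_y$ be the automorphism of $\TT^k$ given by
\[
(\tau_y\bga)_j=\sum_{l=j}^k\binom ljy^{l-j}\gamma_l\qquad(1\le j\le k).
\]
Then $P_{\bga}(x+y)=P_{\bga}(y)+P_{\tau_y\bga}(x)$, and therefore
\begin{equation}\label{shift}
|g(\tau_y\bga;X)|=\Big|\sum_{|x-y|\le X}e\big(P_{\bga}(x)\big)\Big|.
\end{equation}

\section{Exponential sums}

\subsection{Two elementary lemmas}

\begin{lem}\label{line}
Let $Y>0$. For $j$ in a finite set, let $\gamma_j\in\RR$ and $0<\rho_j<1/(2Y)$. Suppose that $M\ge1$ distinct integers $h\in[1,Y]$ satisfy $\|h\gamma_j\|\le\rho_j$ for all $j$. Then some integer $q$ with $1\le q\le Y/M$ satisfies $\|q\gamma_j\|\le\rho_j/M$ for all $j$.
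\end{lem}

\begin{proof}
Let $a_j(h)$ be an integer nearest to $h\gamma_j$. For any two of the given integers $h,h'$ we have
\[
|h'a_j(h)-ha_j(h')|\le(h+h')\rho_j<1,
\]
so the left hand side vanishes. The $M$ vectors $\big(h,(a_j(h))_j\big)$ are thus distinct positive integer multiples of one primitive vector $\big(q,(b_j)_j\big)$. The largest multiplier $m$ satisfies $m\ge M$, $mq\le Y$ and $m|q\gamma_j-b_j|\le\rho_j$.
\end{proof}

\begin{lem}\label{linear}
Let $\bga\in\TT^k$, and let $q$ be an integer such that $1\le q\le R$ and $\|q\gamma_j\|\le RX^{-j}$ for $2\le j\le k$. Then $\|q\gamma_1\|\,|g(\bga)|\ll R$.
\end{lem}

\begin{proof}
Assume $\|q\gamma_1\|\ne0$. For $j\ge2$, write $\gamma_j=a_j/q+\beta_j$ with $|\beta_j|\le R/(qX^j)$. On a residue class modulo $q$, the factor $e(\sum_{j\ge2}a_jx^j/q)$ is constant, and the partial sums of $e(\gamma_1x)$ are geometric sums of size $O(1/\|q\gamma_1\|)$. The factor $e(\sum_{j\ge2}\beta_jx^j)$ has total variation $O(R/q)$ on $[-X,X]$. By partial summation, each of the $q$ classes contributes $O\big((1+R/q)/\|q\gamma_1\|\big)$ to $g(\bga)$.
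\end{proof}

\subsection{An estimate on Weyl sums}

\begin{prop}\label{weyl}
For $k\ge2$ and all $\bga\in\TT^k$, we have
\[
g(\bga)\ll X^{1+\ep}\Big(\frac1X+\frac1{H(\bga)}\Big)^{1/k^2}.
\]
\end{prop}

\begin{proof}
Assume $g(\bga)\ne0$ and put $Y=c|g(\bga)|$, where $c>0$ is sufficiently small in terms of $k$. Thus $Y\le3cX<X/2$. For $\bth\in\TT^{k-1}$, put $G(\bth)=g(\theta_1,\dots,\theta_{k-1},\gamma_k)$. By orthogonality, the integral of $|G|^{k(k-1)}$ is a sum of $J_{k-1}(X)$ terms of modulus one. Hence \eqref{vmvt} gives
\begin{equation}\label{Gmean}
\int_{\TT^{k-1}}|G(\bth)|^{k(k-1)}\dd\bth\ll X^{\frac{k(k-1)}2+\ep}.
\end{equation}

For each integer $y\in[0,Y]$, consider the box
\[
B_y=\big\{\bth\in\TT^{k-1}\colon\|\theta_j-(\tau_y\bga)_j\|\le YX^{-j-1}\quad(1\le j\le k-1)\big\}.
\]
At its centre, \eqref{shift} shows that $|G|\ge|g(\bga)|-2Y$. Moving from the centre to another point of $B_y$ changes each term of $G$ by at most $2\pi kY/X$. So throughout $B_y$ we have
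\[
|G|\ge Y/c-2Y-6\pi kY\ge Y.
\]
There are more than $Y$ indices $y$, and each box has measure at least $(Y/X)^{k-1}X^{-k(k-1)/2}$. Let $M+1$ be the largest number of indices whose boxes have a common point. Then \eqref{Gmean} implies
\[
Y\cdot(Y/X)^{k-1}X^{-\frac{k(k-1)}2}\cdot Y^{k(k-1)}\ll(M+1)X^{\frac{k(k-1)}2+\ep},
\]
that is,
\[
(Y/X)^{k^2}\ll X^{\ep}\,\frac{M+1}X.
\]
It remains to prove that $H(\bga)\ll X/M$ when $M\ge1$.

Let $z$ be the least of these $M+1$ indices, and let $z+h$ be any of the other $M$, so that $1\le h\le Y$. For $2\le j\le k$ we have
\[
(\tau_{z+h}\bga-\tau_z\bga)_{j-1}=jh\gamma_j+\sum_{l>j}m_{j,l}\,h\gamma_l,
\]
where $m_{j,l}=\binom l{j-1}\big((z+h)^{l-j+1}-z^{l-j+1}\big)/h$ is an integer of size $O(X^{l-j})$. Since $B_z$ meets $B_{z+h}$, the left hand side is within $2YX^{-j}$ of an integer. Multiply the identity by $k!/j!$, which is divisible by $k!/(l-1)!$ for every $l>j$. Downward induction on $j$ then gives $\big\|\frac{k!}{(j-1)!}h\gamma_j\big\|\ll YX^{-j}$. Hence, for a constant $C$ depending on $k$ but not on $c$,
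\[
k!\,h\le CY,\qquad\|k!\,h\gamma_j\|\le CYX^{-j}\quad(2\le j\le k).
\]
We have $2(CY/X)^2\le18C^2c^2<1$ for small $c$, so Lemma \ref{line} applies to the $M$ integers $k!\,h$. With $R=CY/M$, it provides an integer $q$ such that
\[
1\le q\le R,\qquad\|q\gamma_j\|\le RX^{-j}\quad(2\le j\le k).
\]
Lemma \ref{linear} now gives $\|q\gamma_1\|\ll R/|g(\bga)|\ll1/M$. Since $R\ll X/M$, this $q$ shows that $H(\bga)\ll X/M$.
\end{proof}

\section{Estimates on the major and minor arcs}

\subsection{The dissection}\label{dissection}

In this subsection $s$ is arbitrary. For $\bal\in\TT^n$ and $1\le j\le s$, let $\bal^{(j)}\in\TT^k$ be the vector with $u_{i,j}\alpha_i$ in position $k_i$ ($1\le i\le n$) and zeros elsewhere. Put $f_j(\bal)=g(\bal^{(j)})$ and $f=f_1\cdots f_s$. By orthogonality,
\begin{equation}\label{circle}
N_{\bF}(X)=\int_{\TT^n}f(\bal)\dd\bal.
\end{equation}

Let $\Omega$ be the set of triples $\omega=(q,\ba,\bbe)$ with $q\ge1$, $\ba\in A_n(q)$ and $\bbe\in\RR^n$. We give it counting measure in $(q,\ba)$ and Lebesgue measure in $\bbe$. Set
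\[
\Psi(\omega)=q^{-s}S(q,\ba)v(\bbe),\qquad\Omega(Q)=\{\omega\in\Omega\colon q\le Q,\ q|\bbe|\le Q\}.
\]
Neither depends on $X$. The function $\Psi$ is bounded, and $\Omega(Q)$ has measure at most $2^nQ^{n+1}$.

Suppose from now on that
\begin{equation}\label{range}
1\le Q\le\tfrac12X^{1/2}.
\end{equation}
The set of major arcs $\mathfrak{M}(Q)\subset\TT^n$ is the image of $\Omega(Q)$ under the map
\[
\alpha_i=a_i/q+\beta_iX^{-k_i}\qquad(1\le i\le n).
\]
This map is injective. Indeed, two triples with the same image satisfy $\|a_i/q-a_i'/q'\|\le2Q^2/(qq'X)<1/(qq')$ for all $i$. Hence $(q,\ba)=(q',\ba')$, and then $\bbe=\bbe'$ because $Q/X<1/2$. We may therefore regard $\Psi$ as a function on $\mathfrak{M}(Q)$, where $\mathrm{d}\bal=X^{-\sigma}\dd\omega$. In particular,
\begin{equation}\label{meas}
\operatorname{meas}\mathfrak{M}(Q)\ll Q^{n+1}X^{-\sigma}.
\end{equation}

For $\bal\in\mathfrak{M}(Q)$, split the sum $f_j(\bal)$ into residue classes modulo $q$. The function $\varphi(x)=e\big(\sum_iu_{i,j}\beta_i(x/X)^{k_i}\big)$ has total variation $O(|\bbe|)$ on $[-X,X]$, so its sum over one class is $q^{-1}\int_{-X}^X\varphi+O(1+|\bbe|)$. It follows that
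\[
f_j(\bal)=\frac Xq\sum_{r=1}^qe\Big(\frac1q\sum_iu_{i,j}a_ir^{k_i}\Big)\int_{-1}^1e\Big(\sum_iu_{i,j}\beta_it^{k_i}\Big)\dd t+O(Q).
\]
Multiplying the main terms gives $X^s\Psi=\prod_j\big(f_j+O(Q)\big)$, whence
\begin{equation}\label{major}
f-X^s\Psi\ll Q\sum_{j=1}^s|f_j|^{s-1}+Q^s\qquad\text{on }\mathfrak{M}(Q).
\end{equation}

The set of minor arcs is $\mathfrak{m}(Q)=\TT^n\smallsetminus\mathfrak{M}(Q)$. With $U=\prod_{i,j}|u_{i,j}|$, we have
\begin{equation}\label{minor}
H(\bal^{(j)})>Q/U\qquad\big(\bal\in\mathfrak{m}(Q),\ 1\le j\le s\big).
\end{equation}
For otherwise, multiplying by $U$ the integer that attains $H(\bal^{(j)})$, we would find $q\le Q$ and integers $a_i$ with $|q\alpha_i-a_i|\le QX^{-k_i}$ for all $i$. After removal of common factors, this would place $\bal$ in $\mathfrak{M}(Q)$.

The total error in the dissection is measured by
\[
E(X,Q)=X^{\sigma-s}\Big(\int_{\mathfrak{m}(Q)}|f|\dd\bal+\int_{\mathfrak{M}(Q)}|f-X^s\Psi|\dd\bal\Big).
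\]

\subsection{A bound for the error}

\begin{lem}\label{error}
If $s\ge k(k+1)+1$, then in the range \eqref{range} we have
\[
E(X,Q)\ll X^{\ep}\big(Q^{-1/k^2}+Q/X\big).
\]
\end{lem}

\begin{proof}
Put $b=k(k+1)/2$. The integral of $|f_j|^{2b}$ over $\TT^n$ counts the $\mathbf{x},\mathbf{y}\in\ZZ^b\cap[-X,X]^b$ for which $h_l=\sum_{m=1}^b(x_m^l-y_m^l)$ vanishes when $l\in\{k_1,\dots,k_n\}$. There are $O(X^{b-\sigma})$ possibilities for the vector $(h_1,\dots,h_k)$. The number of pairs $(\mathbf{x},\mathbf{y})$ giving any one of them is a Fourier coefficient of $|g|^{2b}$, so it is at most $J_k(X)$. The integral is thus $O(X^{2b-\sigma+\ep})$ by \eqref{vmvt}. As $s-1\ge2b$ and $|f_j|\le3X$, we obtain
\begin{equation}\label{mean}
\sum_{j=1}^s\int_{\TT^n}|f_j|^{s-1}\dd\bal\ll X^{s-1-\sigma+\ep}.
\end{equation}

On $\mathfrak{m}(Q)$, Proposition \ref{weyl} and \eqref{minor} give
\[
|f|\le|f_1|\sum_{j=1}^s|f_j|^{s-1}\ll X^{1+\ep}Q^{-1/k^2}\sum_{j=1}^s|f_j|^{s-1}.
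\]
We integrate this bound and \eqref{major}, using \eqref{mean} and \eqref{meas}, and find
\[
E(X,Q)\ll X^{\ep}\big(Q^{-1/k^2}+Q/X\big)+Q^{s+n+1}X^{-s}.
\]
The last term is at most $Q/X$, since $s\ge n+2$ implies $Q^{s+n}\le X^{(s+n)/2}\le X^{s-1}$.
\end{proof}

\section{The singular integral and the singular series}

\subsection{Convergence}

\begin{prop}\label{transfer}
Let $0<\delta\le1\le\lambda$ be fixed. Suppose that
\[
E(X,Q)\ll X^{\ep}\big(Q^{-\delta}+Q^{\lambda}/X\big)
\]
for all $X$ and $Q$ satisfying \eqref{range}. Then $\mathfrak{I}(\bF)$ and $\mathfrak{S}(\bF)$ converge absolutely, and in the same range
\[
X^{\sigma-s}N_{\bF}(X)-\mathfrak{I}(\bF)\mathfrak{S}(\bF)\ll X^{\ep}\big(Q^{-\delta}+Q^{\lambda}/X\big).
\]
\end{prop}

\begin{proof}
Given $Q\ge1$, first choose $X=16Q^{\lambda+1}$, so that both $Q$ and $2Q$ lie in the range \eqref{range}. The image of $\Omega(2Q)\smallsetminus\Omega(Q)$ in $\TT^n$ is $\mathfrak{M}(2Q)\cap\mathfrak{m}(Q)$. Integrating the inequality $X^s|\Psi|\le|f|+|f-X^s\Psi|$ over this set, we get
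\[
\int_{\Omega(2Q)\smallsetminus\Omega(Q)}|\Psi|\dd\omega\le E(X,Q)+E(X,2Q)\ll Q^{-\delta+\ep}.
\]
The resulting bound does not involve $X$. We sum it over $Q,2Q,4Q,\dots$ to obtain
\begin{equation}\label{tail}
\int_{\Omega\smallsetminus\Omega(Q)}|\Psi|\dd\omega\ll Q^{-\delta+\ep}\qquad(Q\ge1).
\end{equation}
Consequently
\[
\Big(\sum_{q\ge1}\sum_{\ba\in A_n(q)}q^{-s}|S(q,\ba)|\Big)\int_{\RR^n}|v(\bbe)|\dd\bbe=\int_\Omega|\Psi|\dd\omega<\infty.
\]
Both factors are nonzero, since the term $q=1$ equals $1$ and $v$ is continuous with $v(\mathbf{0})=2^s$. So both are finite, and $\int_\Omega\Psi\dd\omega=\mathfrak{I}(\bF)\mathfrak{S}(\bF)$.

Now let $X$ and $Q$ be arbitrary subject to \eqref{range}. By \eqref{circle}, the number $X^{\sigma-s}N_{\bF}(X)$ differs from $\int_{\Omega(Q)}\Psi\dd\omega$ by at most $E(X,Q)$. Together with \eqref{tail}, this completes the proof.
\end{proof}

\subsection{Positivity}

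We treat all places together. We use Fourier inversion, the inverse function theorem and the change of variables formula, which hold over $\QQ_p$ as they do over $\RR$ (see \cite{I} for the last two).

\begin{lem}\label{positive}
Suppose that $\mathfrak{I}(\bF)$ and $\mathfrak{S}(\bF)$ converge absolutely, and that $\bF$ has a nonsingular zero over $\RR$ and over every $\QQ_p$. Then $\mathfrak{I}(\bF)>0$ and $\mathfrak{S}(\bF)>0$.
\end{lem}

\begin{proof}
By the Chinese Remainder Theorem, $T(q)=\sum_{\ba\in A_n(q)}q^{-s}S(q,\ba)$ is multiplicative. Hence $\mathfrak{S}(\bF)=\prod_p\chi_p$, where $\chi_p=\sum_{h\ge0}T(p^h)$ and $\sum_p|\chi_p-1|<\infty$. It suffices to show that $\mathfrak{I}(\bF)$ and each $\chi_p$ are positive.

Let $K$ be $\RR$ or $\QQ_p$, with its usual Haar measure, and let $D$ be $[-1,1]$ or $\ZZ_p$ accordingly. Let $\mu$ be the image under $\bF$ of the measure on $D^s$. In the real case, the Fourier transform of $\mu$ is $v$. In the $p$-adic case, $\mu$ is a measure on $\ZZ_p^n$. The characters of this group are $\mathbf{y}\mapsto e(\ba\cdot\mathbf{y}/p^h)$ with $h\ge0$ and $\ba\in A_n(p^h)$, and their integrals against $\mu$ are $p^{-hs}S(p^h,\ba)$. In both cases the Fourier transform is integrable by hypothesis. So $\mu$ has a continuous density, whose value at $\mathbf{0}$ is $\mathfrak{I}(\bF)$ or $\chi_p$ respectively.

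By homogeneity, $\bF$ has a nonsingular zero $\boldsymbol{\eta}$ in the interior of $D^s$. After reordering the variables, the map $\bt\mapsto(\bF(\bt),t_{n+1},\dots,t_s)$ has nonzero Jacobian at $\boldsymbol{\eta}$. It therefore has a local inverse on a neighbourhood $V_0\times W$ of $(\mathbf{0},\eta_{n+1},\dots,\eta_s)$, with values in $D^s$ and with Jacobian at least some $c_0>0$ in absolute value. Changing variables, we get
\[
\mu(V)\ge c_0\operatorname{meas}(W)\operatorname{meas}(V)
\]
for every ball $V\subset V_0$ centred at $\mathbf{0}$. The density at $\mathbf{0}$ is thus at least $c_0\operatorname{meas}(W)>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{error}, Proposition \ref{transfer} applies with $\delta=1/k^2$ and $\lambda=1$. It gives the absolute convergence of $\mathfrak{I}(\bF)$ and $\mathfrak{S}(\bF)$. The choice $Q=\frac12X^{1/2}$ gives the asymptotic formula for $X\ge4$, and the formula is trivial for $1\le X<4$. Positivity follows from Lemma \ref{positive}.\qed

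\begin{rem}
The size of $s$ was used only through \eqref{mean} and the inequality $s\ge n+2$. The proof therefore also yields Theorem 6 of \cite{BR}, in which a mean value estimate implying \eqref{mean} is taken as a hypothesis.
\end{rem}

\section{The case $\mathbf{k}=(1,3,5)$}

Here $n=3$, $k=5$, $\sigma=9$ and $s=30$. Let $\Gamma=\{\bga\in\TT^5\colon\gamma_2=\gamma_4=0\}$, with the measure $\mathrm{d}\gamma_1\dd\gamma_3\dd\gamma_5$. For $\bga\in\TT^5$, put $H'(\bga)=H(0,0,\gamma_3,0,\gamma_5)$.

\subsection{Partial minor arcs over $(\gamma_3,\gamma_5)$}

\begin{lem}\label{partial}
For $0<R\le X$, we have
\[
\int_{\Gamma\cap\{H'>R\}}|g|^{30}\ll X^{21+\ep}R^{-1}.
\]
\end{lem}

\begin{proof}
We may assume that $\ep<1$ and that $X$ is large. Put $L=X^{\ep}$ and
\[
\mathcal{A}=\big\{\bga\in\TT^5\colon H'(\bga)>R,\ \|\gamma_2\|\le LX^{-2},\ \|\gamma_4\|\le LX^{-4}\big\},\qquad I=\int_{\mathcal{A}}|g|^{30}\dd\bga.
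\]
Fix a Schwartz function $w$ on $\RR^2$ such that $\int w(\bt)e(\bt\cdot\boldsymbol{\xi})\dd\bt=1$ for $\boldsymbol{\xi}\in[0,1]^2$. For $\bga\in\Gamma$, termwise integration shows that
\[
g(\bga)=\int_{\RR^2}w(\bt)\,g(\gamma_1,t_1X^{-2},\gamma_3,t_2X^{-4},\gamma_5)\dd\bt.
\]
The region $|\bt|>L$ contributes $O(1)$. By H\"older's inequality, the integral in the statement is therefore $O(1+X^6I)$.

Let $y\in[0,X]$ be an integer. As a function of $\gamma_1$, the sum $g(\bga)$ is the convolution of $\sum_{|x-y|\le2X}e(P_{\bga}(x))$ with the kernel $\sum_{|x|\le X}e(\gamma_1x)$, whose $L^1$ norm is $O(\log X)$. The set $\mathcal{A}$ imposes no condition on $\gamma_1$, and $\tau_y$ preserves measure. Young's inequality and \eqref{shift} thus give
\[
I\ll(\log X)^{30}\int_{\tau_y\mathcal{A}}|g(\bga;2X)|^{30}\dd\bga.
\]
Let $M+1$ be the largest number of indices $y$ for which the sets $\tau_y\mathcal{A}$ have a common point. Summing over $y$ and using \eqref{vmvt}, we get $I\ll(M+1)X^{14+\ep}$. It is now enough to show that $M\ll LX/R$.

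Suppose $M\ge1$. Write the common point as $\tau_z\bga$, where $z$ is the largest of the indices and $\bga\in\mathcal{A}$. Since $\tau_y^{-1}\tau_z=\tau_{z-y}$, there are $M$ integers $h\in[1,X]$ with $\tau_h\bga\in\mathcal{A}$. For these, the identities
\[
(\tau_h\bga)_4=\gamma_4+5h\gamma_5,\qquad(\tau_h\bga)_2=\gamma_2+3h\gamma_3+6h^2\gamma_4+10h^3\gamma_5
\]
give first $\|5h\gamma_5\|\le2LX^{-4}$, and then $\|3h\gamma_3\|\le12LX^{-2}$. Hence $\|15h\gamma_j\|\le60LX^{1-j}$ for $j=3,5$. As $X$ is large, Lemma \ref{line} applies to the integers $15h$, and yields $R<H'(\bga)\le60LX/M$.
\end{proof}

\subsection{Pruning}

\begin{lem}\label{pruning}
For $0<R\le Z$, we have
\[
\int_{\Gamma\cap\{H'\le R,\ H>Z\}}|g|^{30}\ll X^{21}R^{33}Z^{-29}.
\]
\end{lem}

\begin{proof}
For each $\bga$ in the domain, there is an integer $q$ with $1\le q\le R$ and $\|q\gamma_j\|\le RX^{-j}$ for $j=3,5$. Since $H(\bga)>Z\ge R$, we must have $\|q\gamma_1\|>Z/X$. For a given $q$, the admissible pairs $(\gamma_3,\gamma_5)$ have measure $O(R^2X^{-8})$. By Lemma \ref{linear}, the integral is
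\[
\ll\sum_{q\le R}R^2X^{-8}\int_{\|q\gamma_1\|>Z/X}\frac{R^{30}}{\|q\gamma_1\|^{30}}\dd\gamma_1\ll R^{33}X^{-8}(X/Z)^{29}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{odd}}

Let $Q$ satisfy \eqref{range}. We have $|f|\le\sum_j|f_j|^{30}$, and each map $\bal\mapsto\bal^{(j)}$ from $\TT^3$ onto $\Gamma$ preserves measure. We use \eqref{minor}, and then Lemmas \ref{partial} and \ref{pruning} with $Z=Q/U$ and $R=Q^{5/6}/U$, to obtain
\[
\int_{\mathfrak{m}(Q)}|f|\dd\bal\ll\int_{\Gamma\cap\{H>Q/U\}}|g|^{30}\ll X^{21+\ep}Q^{-5/6}+X^{21}Q^{-3/2}.
\]
On $\mathfrak{M}(Q)$, the bound \eqref{major} gives $f-X^{30}\Psi\ll QX^{29}$. In view of \eqref{meas}, we conclude that
\[
E(X,Q)\ll X^{\ep}\big(Q^{-5/6}+Q^5/X\big).
\]
Proposition \ref{transfer} therefore applies with $\delta=5/6$ and $\lambda=5$. For large $X$ we take $Q=X^{6/35}$, which makes both terms in the bracket equal to $X^{-1/7}$. Positivity again follows from Lemma \ref{positive}.\qed

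\end{document}
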